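\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\M}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maxima of independent Gaussian vectors\\ with arbitrary covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a triangular array of independent, centered Gaussian vectors in $\R^d$, with no assumption on the covariance matrices. We give a necessary and sufficient condition for convergence of the normalized row-wise maxima and parameterize the limits bijectively. The condition is a Cram\'er--Wold device: it only involves convex combinations of the coordinates. When means and normalizations are also arbitrary, we determine all limit laws and show that the device can fail. For unit variances we settle two problems of Engelke, Kabluchko and Schlather. Their multivariate limit theorem holds without its non-degeneracy assumption, and a H\"usler--Reiss mixture need not determine its mixture measure in any dimension $d\ge3$. In contrast, every max-mixture of Brown--Resnick processes determines its mixture measure.
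\end{abstract}

\noindent\emph{Keywords:} Brown--Resnick processes; Cram\'er--Wold device; H\"usler--Reiss distributions; identifiability; triangular arrays.

\section{Introduction}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, put $\bar\Phi=1-\Phi$, and define $b_n$ by $b_n=n\phi(b_n)$. Then $b_n^2\sim2\log n$ and
\begin{equation}\label{gumbel}
n\bar\Phi(b_n+x/b_n)\to e^{-x}\qquad\text{locally uniformly in }x\in\R,
\end{equation}
which gives the Gumbel limit for normal maxima. For i.i.d.\ normal vectors with correlations below $1$, the coordinates of the maximum become independent (Sibuya \cite{Sib}). H\"usler and Reiss \cite{HR} obtained dependent limits by letting the correlations tend to $1$ at rate $1/\log n$. Hashorva \cite{Has} extended this to elliptical arrays. Kabluchko \cite{Kab} found necessary and sufficient conditions for centered Gaussian arrays that are i.i.d.\ within each row.

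Engelke, Kabluchko and Schlather \cite{EKS} dropped the assumption of identical distributions. Let $\X_{i,n}$, $1\le i\le n$, be independent centered Gaussian vectors in $\R^d$ with covariance matrices $\Sigma_{i,n}$, and let $\M_n$ be their componentwise maximum. They proved three results on the convergence of
\begin{equation}\label{max}
b_n(\M_n-b_n).
\end{equation}
For $d=2$ and variances close to $1$, it is sufficient that the empirical measures of the rescaled parameters converge weakly and satisfy an exponential moment bound (their Theorem~2.1). For $d=2$ and unit variances, this weak convergence is also necessary (Theorem~2.5). For general $d$ and unit variances, it is sufficient if the limit measure lives on strictly conditionally negative definite matrices (Theorem~3.1). They conjectured that strictness can be dropped (Remark~3.3). They also asked whether the limit law determines the limit measure, as is needed for a converse (Remark~3.4).

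Liao and Peng \cite{LiP} and Lu and Peng \cite{LuP} studied expansions and minima for bivariate arrays whose rescaled correlation is a function of $i/n$. Zhang, Miao and Mao \cite{ZMM} compare maxima of univariate Gaussian groups with different sizes and variances. We know of no earlier necessary and sufficient condition for general non-identically distributed rows, apart from the bivariate unit-variance case.

In this paper we give such a condition for every $d$ and arbitrary $\Sigma_{i,n}$. The proof conditions on the angular part of each vector, a standard device for elliptical extremes (see \cite{Has}) which is insensitive to singular covariances. Limits are identified by a Laplace transform on the simplex. This transform was used for max-stable processes by Kabluchko, Schlather and de Haan \cite[Proposition~6]{KSH}, and it is the Hellinger transform of Le Cam's theory of experiments. Cram\'er--Wold theorems in the different setting of regular variation can be found in \cite{BDM,BL}.

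Section~\ref{s2} contains the criterion and the description of all limit laws. Section~\ref{s3} treats unit variances and answers the two questions from \cite{EKS}. Stationary processes are considered in Section~\ref{s4}, and the proofs are collected in Section~\ref{s5}.

\section{The general case}\label{s2}

Gaussian vectors may be degenerate throughout. Inequalities between vectors, including strict ones, hold in every coordinate. Let $\Delta=\{u\in[0,1]^d:\sum_ju_j=1\}$, with vertices $e_1,\dots,e_d$, and write $c^u=\prod_jc_j^{u_j}$, where $0^0=1$. The \emph{lower endpoint} of a distribution with margins $F_j$ is the vector $\ell$ with $\ell_j=\inf\{s:F_j(s)>0\}\in[-\infty,\infty)$.

\subsection{Limit theorems}

For $u\in\Delta$ put
\[
M_n(u)=\max_i\ip u{\X_{i,n}},\qquad \sigma_{i,n}^2(u)=u^\top\Sigma_{i,n}u .
\]
Omitting the terms with zero variance, define a measure on $(0,\infty)$ by
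\[
\nu_n^u=\sum_{i=1}^n\bar\Phi\bigl(b_n/\sigma_{i,n}(u)\bigr)\,\delta_{1/\sigma^2_{i,n}(u)} .
\]
For a measure $m$ on $(0,\infty)\times\Delta$ let
\[
V_m(x)=\int\max_{1\le j\le d}c_je^{-ax_j}\,m(da,dc),\qquad x\in\R^d .
\]

\begin{theorem}\label{main}
For any $d\ge1$ and any covariance matrices $\Sigma_{i,n}$, the following are equivalent.
\begin{enumerate}
\item[(i)] The vectors \eqref{max} converge in distribution in $\R^d$.
\item[(ii)] For every $u\in\Delta$, $\nu_n^u$ converges weakly on $(0,\infty)$ to a finite measure $\nu^u$, and $\nu^{e_j}\ne0$ for all $j$.
\item[(iii)] For every $u\in\Delta$, $b_n(M_n(u)-b_n)$ converges in distribution in $[-\infty,\infty)$, and the limit is a.s.\ finite for $u=e_1,\dots,e_d$.
\end{enumerate}
In this case the limit in (i) has distribution function $\exp(-V_m)$, where $m$ is the unique finite measure such that
\begin{equation}\label{num}
\nu^u(B)=\int 1_B(a)\,c^u\,m(da,dc)\qquad\text{for all $u\in\Delta$ and Borel sets $B$.}
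\end{equation}
The map $m\mapsto\exp(-V_m)$ is a bijection from the finite measures on $(0,1]\times\Delta$ with $\int c_j\,dm>0$ for all $j$ onto the set of all possible limits of \eqref{max}.
\end{theorem}

The measure $\nu_n^u$ weights each vector by its exceedance probability. This matters because $o(n)$ vectors of large variance, which an empirical measure does not detect, can change the limit.

The criterion extends to other normalizations and to rows of any length $k_n$. After rescaling the array, every scalar normalization $\alpha_n(\M_n-\alpha_n')$ with $\alpha_n>0$ and $\alpha_n\alpha_n'\to\infty$ has the form $\beta_n(\M_n-\beta_n)$ with $\beta_n\to\infty$. Again omitting zero variances, put
\[
T_n(u,s)=\sum_{i=1}^{k_n}\bar\Phi\Bigl(\frac{\beta_n+s/\beta_n}{\sigma_{i,n}(u)}\Bigr).
\]

\begin{theorem}\label{scalar}
Let $k_n\ge1$ and $\beta_n\to\infty$ be arbitrary. Then $\beta_n(\M_n-\beta_n)$ converges in distribution in $\R^d$ if and only if
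\begin{enumerate}
\item[(a)] for every $j$ there is a distribution function $F_j$ on $\R$ such that $\exp(-T_n(e_j,s))\to F_j(s)$ at its continuity points, and
\item[(b)] for every $u\in\Delta$, $T_n(u,s)$ converges for all $s$ in a dense subset of some half-line $(s_u,\infty)$.
\end{enumerate}
The limit has margins $F_j$ and equals $\exp(-V_m(x))$ for $x>\ell$, where $m$ is determined by
\[
\lim_{n\to\infty}T_n(u,s)=\int c^ue^{-as}\,m(da,dc),\qquad u\in\Delta,\ s>\max_j\ell_j .
\]
\end{theorem}

Next we allow arbitrary means. Any coordinatewise affine normalization can then be absorbed into the array. We do not assume that single vectors are asymptotically negligible. A \emph{Gaussian factor} is a function $G(x)=\P(Z_j\le x_j\text{ for all }j\in J)$, where $Z$ is a Gaussian vector and $J\subset\{1,\dots,d\}$ may be empty.

\begin{theorem}\label{all}
Let $F$ be a distribution function on $\R^d$ with lower endpoint $\ell$. There is an array of row-wise independent Gaussian vectors $\Y_{i,n}$, $1\le i\le k_n$, such that $\max_i\Y_{i,n}$ converges in distribution to $F$ if and only if
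\begin{equation}\label{LK}
F(x)=\exp\Bigl(-\int\max_jc_je^{-a_jx_j}\,m(da,dc)\Bigr)\prod_{k=1}^\infty G_k(x),\qquad x>\ell,
\end{equation}
for a finite measure $m$ on $(0,\infty)^d\times[0,\infty)^d$ and Gaussian factors $G_k$.
\end{theorem}

One might hope that the Cram\'er--Wold device holds in this generality as well. It does not.

\begin{prop}\label{counter}
There are row-wise independent, non-centered Gaussian vectors $\Y_{i,n}$ in $\R^2$, $1\le i\le n$, with $\max_i\P(\Y_{i,n}\not\le x)\to0$ for all $x$, such that $\max_i\ip u{\Y_{i,n}}$ converges in distribution in $\R$ for every $u\in\Delta$, but $\max_i\Y_{i,n}$ does not converge in distribution.
\end{prop}

\begin{rem}
Outside the setting of Theorem~\ref{scalar}, we thus describe all limit laws but do not claim a criterion for convergence to a given one.
\end{rem}

\subsection{Examples}

\begin{ex}
Let $d=1$. Give variance $2$ to $\lfloor1/\bar\Phi(b_n/\sqrt2)\rfloor=n^{1/2+o(1)}$ variables in row $n$, and variance $1$ to the others. Then $\nu_n^{e_1}\Rightarrow\delta_1+\delta_{1/2}$. The limit $\exp(-e^{-x}-e^{-x/2})$ is not max-stable.
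\end{ex}

\begin{ex}
Every max-stable law with standard Gumbel margins has the form $\exp(-V_m)$ with $m=\delta_1\otimes S$, where $S$ is its spectral measure \cite[Section~5.4]{Res}. Hence every such law is a limit of \eqref{max}.
\end{ex}

\begin{ex}
A $\sigma$-finite $m$ may also be used in \eqref{LK}, since a density can be moved into $c$. For $d=1$, Bernstein's theorem then shows that the integral ranges over all completely monotone functions on $(\ell,\infty)$ that vanish at infinity. Thus all Fr\'echet laws are limits of maxima of independent Gaussian variables. The max-stable Weibull laws are not: if $F(x)=1$ for large $x$, then the integral vanishes and all $G_k$ are degenerate.
\end{ex}

\section{The unit-variance case}\label{s3}

Let $D$ be the cone of symmetric, conditionally negative definite $d\times d$ matrices with zero diagonal. Let $D_0\subset D$ consist of the strictly conditionally negative definite ones, and let $\bar D$ be the closure of $D$ in the compact space $[0,\infty]^{d\times d}$. For correlation matrices $\Sigma_{i,n}$ put
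\[
A_{i,n}=\tfrac12b_n^2(\one\one^\top-\Sigma_{i,n})\in D,\qquad \eta_n=\frac1n\sum_{i=1}^n\delta_{A_{i,n}},
\]
where $\one=(1,\dots,1)^\top$. This measure is denoted by $\eta_n^2$ in \cite{EKS}.

We use the representation of H\"usler--Reiss laws from \cite{Kab}. For $A\in D$ take a centered Gaussian vector $W$ with $\E(W_j-W_k)^2=4A_{jk}$, and let
\[
\zeta_j=e^{W_j-\operatorname{Var}(W_j)/2},\qquad H_A(x)=\exp\bigl(-\E\max_j\zeta_je^{-x_j}\bigr).
\]
For $A\in\bar D$, the triangle inequality for $\sqrt{A_{jk}}$ shows that $A_{jk}<\infty$ is an equivalence relation. Then $H_A$ is defined as the product of the above laws over the equivalence classes. For a probability measure $\eta$ on $\bar D$ and $u\in\Delta$, put
\[
H_\eta(x)=\exp\int\log H_A(x)\,\eta(dA),\qquad L_\eta(u)=\int e^{-u^\top Au}\,\eta(dA),
\]
with the convention $0\cdot\infty=0$.

\begin{theorem}\label{unit}
Suppose that all variances equal $1$. Then \eqref{max} converges in distribution if and only if
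\begin{equation}\label{L}
L(u)=\lim_{n\to\infty}\sum_{i=1}^n n^{\,u^\top\Sigma_{i,n}u-2}
\end{equation}
exists for every $u\in\Delta$. In this case $L=L_\eta$ and the limit is $H_\eta$, for any weak accumulation point $\eta$ of $(\eta_n)$ on $\bar D$. Moreover, $H_\eta=H_{\eta'}$ if and only if $L_\eta=L_{\eta'}$, and every probability measure on $\bar D$ is the limit of $\eta_n$ for some array.
\end{theorem}

In particular, $\eta_n\Rightarrow\eta$ on $\bar D$ always implies convergence to $H_\eta$. This proves the conjecture in \cite[Remark~3.3]{EKS} and also allows infinite entries. For $d=2$, $L_\eta$ is the Laplace transform of $A_{12}$ at $2u_1u_2$, so it determines $\eta$ and we recover \cite[Theorem~2.5]{EKS}. The question in \cite[Remark~3.4]{EKS} has a negative answer in every higher dimension.

\begin{theorem}\label{nonid}
Let $d\ge3$ and let $\eta$ be a probability measure on $D$.
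\begin{enumerate}
\item[(a)] Suppose that $\eta$ dominates a positive multiple of Lebesgue measure on a nonempty open set $O\subset D_0$. Then infinitely many probability measures $\eta'$ agree with $\eta$ outside $O$ and satisfy $H_{\eta'}=H_\eta$. There is a unit-variance array for which \eqref{max} converges to $H_\eta$ although $\eta_n$ does not converge.
\item[(b)] If $\eta$ has finite support, then $H_{\eta'}=H_\eta$ implies $\eta'=\eta$ for every probability measure $\eta'$ on $\bar D$.
\end{enumerate}
\end{theorem}

Part (a) rests on a differential equation satisfied by the mixing kernel. The heat equation plays the same role for Gaussian location-scale mixtures; see \cite{NN} and the references there.

\section{Application to Brown--Resnick processes}\label{s4}

Let $\Q$ be a probability measure on the set of variograms on $\R^p$, with the product $\sigma$-algebra. The max-mixture of Brown--Resnick processes from \cite[Definition~4.1]{EKS} is
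\[
\xi_\Q(t)=\max_{i\ge1}\bigl(U_i+W_i(t)-2\gamma_i(t)\bigr),\qquad t\in\R^p .
\]
Here $(U_i)$ is a Poisson process with intensity $e^{-y}dy$, independent of the i.i.d.\ pairs $(\gamma_i,W_i)$. The variogram $\gamma_i$ has law $\Q$. Given $\gamma_i$, the process $W_i$ is centered Gaussian with stationary increments, variogram $4\gamma_i$ and $W_i(0)=0$. The vector $(\xi_\Q(t_j))_{j\le d}$ has distribution $H_\eta$, where $\eta$ is the law of $(\gamma(t_j-t_k))_{j,k}$ under $\Q$ \cite[Proposition~4.2]{EKS}.

By Theorem~\ref{nonid}, one such vector need not determine its mixture measure. The whole process does, and this gives a converse limit theorem. Let $X_{i,n}$, $1\le i\le n$, be independent, stationary, centered Gaussian processes on $\R^p$ with unit variance and correlation functions $\rho_{i,n}$. Put $\gamma_{i,n}=b_n^2(1-\rho_{i,n})/2$.

\begin{theorem}\label{BR}
The law of $\xi_\Q$ determines $\Q$. The finite-dimensional distributions of $b_n(\max_iX_{i,n}-b_n)$ converge if and only if, for all $k$ and $h_1,\dots,h_k\in\R^p$, the measures
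\[
\frac1n\sum_{i=1}^n\delta_{(\gamma_{i,n}(h_1),\dots,\gamma_{i,n}(h_k))}
\]
converge weakly on $[0,\infty]^k$. The limit process is $\xi_\Q$ if and only if these measures converge to the finite-dimensional distributions of $\Q$.
\end{theorem}

No continuity of the variograms and no moment condition on $\Q$ is needed.

\section{Proofs}\label{s5}

We begin with a uniqueness lemma and a compactness result. Call a measure $m$ on $(0,\infty)\times\Delta$ \emph{admissible} if $\int e^{-as}dm<\infty$ for some $s$.

\begin{lemma}\label{unique}
An admissible measure $m$ is determined by each of the following:
\begin{enumerate}
\item[(1)] the values $V_m(x)$ for $x>x^0$, where $x^0\in\R^d$ is arbitrary;
\item[(2)] the values $\int c^ue^{-as}dm$ for $u\in\Delta$ and $s>s_u$, where the $s_u\in\R$ are arbitrary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ and $m'$ have the same values. After multiplying both by $e^{-as_0}$ we may assume that they are finite. Disintegrate them as $\lambda(da)S_a(dc)$ and $\lambda(da)S'_a(dc)$, where $\lambda$ is the sum of their first marginals.

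In case (1), fix $x\in\R^d$. For large $s$, $V_m(x+s\one)$ is the Laplace transform of the measure $\lambda(da)\int\max_jc_je^{-ax_j}S_a(dc)$. Hence, for $\lambda$-a.e.\ $a$, the integrals of $\max_jc_je^{-ax_j}$ under $S_a$ and $S_a'$ agree for all rational $x$, and so for all $x$. The spectral measure of a max-stable law is unique \cite[Section~5.4]{Res}, so $S_a=S'_a$.

In case (2), we obtain in the same way that, for $\lambda$-a.e.\ $a$, $\int c^udS_a=\int c^udS'_a$ for all rational $u\in\Delta$. Let $\Delta_J$ be the set of points of $\Delta$ with support $J$. By continuity on each $\Delta_J$, the identity holds for all $u$.

We show that $S_a=S'_a$ on $\Delta_J$ by downward induction on $J$. For $u\in\Delta_J$, $c^u$ vanishes unless the support of $c$ contains $J$. So the induction hypothesis gives $\int_{\Delta_J}c^udS_a=\int_{\Delta_J}c^udS'_a$. Fix $k\in J$. These integrals are the Laplace transforms, at $(u_j)_{j\in J\setminus\{k\}}$, of the images of $c_kS_a$ and $c_kS'_a$ under the bijection
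\[
\Delta_J\to\R^{|J|-1},\qquad c\mapsto(\log(c_j/c_k))_{j\in J\setminus\{k\}} .
\]
Finite measures whose Laplace transforms are finite and equal on a nonempty open set coincide \cite[Lemma~7]{KSH}. This completes the induction.
\end{proof}

\begin{prop}\label{compact}
Let $\Y_{i,n}$, $1\le i\le k_n$, be Gaussian vectors and let $\ell\in[-\infty,0)^d$. Suppose that for all $j$ and $s>\ell_j$,
\begin{equation}\label{N}
\max_i\P(Y^{(j)}_{i,n}>s)\to0,\qquad K_j(s):=\limsup_n\sum_i\P(Y^{(j)}_{i,n}>s)<\infty,
\end{equation}
and that $K_j(s)\to0$ as $s\to\infty$.
\begin{enumerate}
\item[(a)] There is a finite measure $m$ on $(0,\infty)^d\times\Delta$ such that, along a subsequence,
\[
\prod_i\P(\Y_{i,n}\le x)\to\exp\Bigl(-\int\max_jc_je^{-a_jx_j}\,dm\Bigr)>0,\qquad x>\ell .
\]
\item[(b)] If every $\E\Y_{i,n}$ is a multiple of $\one$, then $m$ can be chosen concentrated on $\{a_1=\dots=a_d\}$. Writing $a$ for the common value, we have along the same subsequence
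\[
\sum_i\P(\ip u{\Y_{i,n}}>s)\to\int c^ue^{-as}\,dm,\qquad u\in\Delta,\ s>\max_j\ell_j .
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: conditional tails.} We suppress the indices $i,n$ and write, in distribution, $\Y=-\tau+R\Theta$. Here $\tau=-\E\Y$ and $R$ has the $\chi_d$ distribution. The vector $\Theta$ is independent of $R$ and equals $\operatorname{Cov}(\Y)^{1/2}$ times a uniform point on the unit sphere. Thus $|\Theta_j|\le\sigma_j$, the standard deviation of $Y^{(j)}$.

Let $\Psi(r)=\P(R>r)$. L'H\^opital's rule gives $-\Psi'(r)/\Psi(r)\sim r$ as $r\to\infty$. Hence
\begin{equation}\label{Psi}
\Psi(r+t/r)/\Psi(r)\to e^{-t}\qquad\text{locally uniformly in }t .
\end{equation}
The same holds for $\bar\Phi$.

Fix $s>\ell_j$. By \eqref{N} at a slightly smaller level, the median $-\tau_j$ is less than $s$ for all $i$ once $n$ is large. Also, $(\tau_j+s)/\sigma_j\to\infty$ uniformly in $i$. Therefore
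\[
q_j(s):=\P(Y^{(j)}>s\mid\Theta)=\Psi\bigl((\tau_j+s)/\Theta_j^+\bigr),
\]
where $\Psi(\infty)=0$, and the argument of $\Psi$ tends to infinity uniformly in $i$ and $\Theta$. All error terms below are uniform in the same sense. Given $\Theta$, the events $\{Y^{(j)}>x_j\}$ are nested. So for $x>\ell$ and large $n$,
\begin{equation}\label{nested}
\P(\Y\not\le x\mid\Theta)=\max_jq_j(x_j).
\end{equation}

Put $r_j=\tau_j/\Theta_j^+$ and $a_j=\tau_j/(\Theta_j^+)^2\in(0,\infty]$. If $\Theta_j>0$, then $q_j(s)=\Psi(r_j+a_js/r_j)$. By \eqref{Psi}, for every fixed $N$,
\begin{equation}\label{small}
q_j(s)=(1+o(1))\,q_j(0)e^{-a_js}\qquad\text{on }\{a_j\le N\}.
\end{equation}
To control large $a_j$, choose $\ell_j<s''<s'<\min(s,0)$. For large $n$ we have $\tau_j>-s''$. Hence, for $t\ge s'$ and $\Theta_j>0$,
\[
-(\log q_j)'(t)\ge\frac{\tau_j+t}{2\Theta_j^2}\ge\frac12\Bigl(1-\frac{s'}{s''}\Bigr)a_j .
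\]
Integration gives a constant $\kappa=\kappa(s,s',s'')>0$ such that, for large $n$,
\begin{equation}\label{large}
q_j(s)\le e^{-\kappa a_j}q_j(s').
\end{equation}

\emph{Step 2: the limit measure.} Let $q=\sum_jq_j(0)$, and let $c_j=q_j(0)/q$ when $q>0$. The measures
\[
m_n(B)=\sum_i\E[q\,1_B(a,c)]
\]
on the compact space $[0,\infty]^d\times\Delta$ have bounded mass. Pass to a subsequence with $m_n\Rightarrow m$. By \eqref{large} with $s=0$ and the portmanteau theorem, $\int c_j1_{\{a_j>N\}}dm\le e^{-\kappa N}K_j(s')$. So $c_j=0$ holds $m$-a.e.\ on $\{a_j=\infty\}$. We read $c_je^{-a_jx_j}$ as $0$ whenever $c_j=0$.

We claim that for every continuous, $1$-homogeneous function $h$ on $[0,\infty)^d$ and every $x>\ell$,
\begin{equation}\label{hom}
\sum_i\E h\bigl((q_j(x_j))_j\bigr)\to\int h\bigl((c_je^{-a_jx_j})_j\bigr)\,dm .
\end{equation}
First let $h$ be Lipschitz. Let $\chi_N:[0,\infty]\to[0,1]$ be continuous, equal to $1$ on $[0,N]$ and to $0$ on $[N+1,\infty]$. Multiply the $j$th argument of $h$ by $\chi_N(a_j)$ on both sides of \eqref{hom}. The truncated statement follows from \eqref{small} and $m_n\Rightarrow m$. Taking $h(z)=z_j$ and letting $N\to\infty$ gives
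\begin{equation}\label{K}
\int c_je^{-a_js}\,dm\le K_j(s),\qquad s>\ell_j .
\end{equation}
By \eqref{K} and dominated convergence, the truncation error on the right of \eqref{hom} vanishes as $N\to\infty$. By \eqref{large}, the upper limit in $n$ of the error on the left is exponentially small in $N$. This proves \eqref{hom} for Lipschitz $h$. A general $h$ can be approximated within $\eps\sum_jz_j$ by a homogeneous Lipschitz function, so the claim follows.

Letting $s\to\infty$ in \eqref{K} shows that $c_j=0$ also holds $m$-a.e.\ on $\{a_j=0\}$. The value of $a_j$ is irrelevant where $c_j=0$, so we may reset it to $1$ there. Now (a) follows from \eqref{nested}, from \eqref{hom} with $h=\max$, and from $\log(1-z)\sim-z$ as $z\to0$.

\emph{Step 3: equal means.} Suppose that $\tau_1=\dots=\tau_d$, and consider the open set
\[
\{c_j>\eps,\ c_k>\eps,\ a_j>(1+\eps)a_k\}.
\]
If the random point $(a,c)$ lies in this set, then $r_j>\sqrt{1+\eps}\,r_k$ and $\Psi(r_j)/\Psi(r_k)=c_j/c_k>\eps$. This is impossible for large $n$, since $r_k\to\infty$ uniformly. The set is therefore $m$-null. So $m$-a.e.\ all $a_j$ with $c_j>0$ coincide, and we reset the others to their common value.

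Fix $u\in\Delta$ and $s>\max_j\ell_j$. On the event $\Theta^*:=\max_j\Theta_j>0$, put
\[
r=\frac{\tau_1+s}{\Theta^*},\qquad w_j=r^2\Bigl(1-\frac{\Theta_j}{\Theta^*}\Bigr)\ge0,\qquad \psi_r(t)=\frac{\Psi\bigl(r/(1-t/r^2)^+\bigr)}{\Psi(r)} .
\]
Then
\[
q_j(s)=\Psi(r)\psi_r(w_j),\qquad \P(\ip u\Y>s\mid\Theta)=\Psi(r)\psi_r(\ip uw).
\]
By \eqref{Psi} and monotonicity, $\psi_r(t)\to e^{-t}$ uniformly in $t\ge0$ as $r\to\infty$. Since $z\mapsto z^u$ is uniformly continuous on $[0,1]^d$ and $\Psi(r)=\max_jq_j(s)$, we get
\[
\Bigl|\P(\ip u\Y>s\mid\Theta)-\prod_jq_j(s)^{u_j}\Bigr|\le o(1)\max_jq_j(s).
\]
On $\{\Theta^*\le0\}$ all these terms vanish. Take expectations, sum over $i$, and apply \eqref{hom} with $h(z)=z^u$ to obtain (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar}]
Put $\Y_{i,n}=\beta_n(\X_{i,n}-\beta_n\one)$. Then $T_n(u,s)=\sum_i\P(\ip u{\Y_{i,n}}>s)$ for large $n$. Both condition (a) and convergence of the coordinates of $\max_i\Y_{i,n}$ imply
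\begin{equation}\label{negl}
\max_{i,j}\sigma_{i,n}(e_j)=o(\beta_n).
\end{equation}
Indeed, otherwise there are $j$ and $C$ such that $\min_i\beta_n/\sigma_{i,n}(e_j)\le C$ infinitely often. For every $s$ we would then have $\max_i\P(Y^{(j)}_{i,n}>s)\ge\bar\Phi(2C)$ infinitely often, which contradicts either assumption.

Since $\sigma_{i,n}(u)\le\max_j\sigma_{i,n}(e_j)$, \eqref{negl} gives $\max_i\P(\ip u{\Y_{i,n}}>s)\to0$ for all $u$ and $s$. Hence
\begin{equation}\label{poisson}
\P\bigl(\beta_n(M_n(u)-\beta_n)\le s\bigr)-e^{-T_n(u,s)}\to0 .
\end{equation}
Thus (a) is equivalent to convergence of the coordinates, which we assume from now on.

Fix a real $z>\max_j\ell_j$. Proposition~\ref{compact} applies to $\Y_{i,n}-z\one$ with endpoint $\ell-z\one$. Multiply the resulting measure by $e^{az}$. We find that every subsequence has a further subsequence along which, for some admissible $m$,
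\[
\P\bigl(\max_i\Y_{i,n}\le x\bigr)\to e^{-V_m(x)},\qquad T_n(u,s)\to\int c^ue^{-as}dm
\]
for all $x>\ell$, $u\in\Delta$ and $s>\max_j\ell_j$. By dominated convergence, these limits are continuous in $x$ and $s$, respectively.

If the maxima converge, then $m$ does not depend on the subsequence by Lemma~\ref{unique}(1), and (b) follows. If (b) holds, then $m$ does not depend on the subsequence by Lemma~\ref{unique}(2). The maxima are tight by (a). Each weak accumulation point has lower endpoint $\ell$ and equals $e^{-V_m}$ on $\{x>\ell\}$, which determines it. Hence the maxima converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k_n=n$ and $\beta_n=b_n$. For every $\eps>0$ and $s\in\R$,
\begin{equation}\label{cut}
n\bar\Phi\bigl(\sqrt{1+\eps}\,(b_n+s/b_n)\bigr)\to0,\qquad\text{so that}\qquad \nu_n^u([1+\eps,\infty))\to0 .
\end{equation}
A summand of $T_n(u,s)$ equals $\bar\Phi(t+as/t)$, where $t=b_n/\sigma_{i,n}(u)$ and $a=1/\sigma^2_{i,n}(u)$. Under \eqref{negl}, therefore, \eqref{Psi} and \eqref{cut} give
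\begin{equation}\label{lap}
T_n(u,s)=(1+o(1))\int_{(0,2]}e^{-as}\,\nu_n^u(da)+o(1),\qquad s\in\R .
\end{equation}

(i)$\Rightarrow$(ii). By the preceding proof, \eqref{negl} holds and $T_n(e_j,s)$ is bounded for large $s$. By \eqref{lap}, the masses of $\nu_n^{e_j}$ are bounded, and then $T_n(e_j,s)$ is bounded for every $s$. So $\ell_j=-\infty$ for all $j$, and the measure $m$ of Theorem~\ref{scalar} is finite. By \eqref{cut} and \eqref{lap}, the Laplace transforms of $\nu_n^u$ converge on $[0,\infty)$ to that of the measure $\nu^u$ defined by \eqref{num}. The continuity theorem gives weak convergence on $[0,\infty)$. It also holds on $(0,\infty)$, because $\nu^u$ has no mass at $0$. Finally, $\nu^{e_j}\neq0$ because $F_j(s)=\exp(-\int e^{-as}d\nu^{e_j})$ is a distribution function.

(ii)$\Rightarrow$(iii). If \eqref{negl} failed, then for some $j$ and $C$ infinitely many $\nu_n^{e_j}$ would have an atom of mass at least $\bar\Phi(C)$ in $(0,C^2/b_n^2]$. This contradicts tightness on $(0,\infty)$. By \eqref{cut}, $\nu^u$ lives on $(0,1]$. Now \eqref{poisson} and \eqref{lap} show that the distribution function of $b_n(M_n(u)-b_n)$ tends to $\exp(-\int e^{-as}d\nu^u)$. This is a law on $\R$ if $\nu^u\ne0$, and the point mass at $-\infty$ otherwise.

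(iii)$\Rightarrow$(i). The coordinates converge, so \eqref{poisson} holds. It yields (a) and (b) of Theorem~\ref{scalar}.

Uniqueness of $m$ and injectivity follow from Lemma~\ref{unique}. The first marginal of $m$ is $\sum_j\nu^{e_j}$, so $m$ lives on $(0,1]\times\Delta$.

It remains to realize a given $m$. Suppose first that $m$ is a finite sum of atoms $w\delta_{(a,c)}$ with $a<1$ and $c>0$. For each atom let $t=b_n\sqrt a$, and put into row $n$ a group of $\lfloor w/\bar\Phi(t)\rfloor=n^{a+o(1)}=o(n)$ independent copies of
\[
\X=\Bigl(\frac{b_nZ}{t-t^{-1}\log c_j}\Bigr)_{j\le d},\qquad Z\sim N(0,1).
\]
Fill the row with zero vectors. By \eqref{Psi},
\[
\P(\X\not\le b_n\one+x/b_n)\sim\bar\Phi(t)\max_jc_je^{-ax_j},
\]
so the maxima converge to $\exp(-V_m)$. Any finite measure $m$ on $(0,1]\times\Delta$ is a weak limit of such measures $m_k$, and then $V_{m_k}\to V_m$ pointwise. Take row $n$ from the array for $m_{k(n)}$, with $k(n)\to\infty$ slowly enough.
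\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
\emph{Necessity.} The form \eqref{LK} is preserved by translations, so assume $\ell<0$. For $s>\ell_j$,
\begin{equation}\label{bound}
\limsup_n\sum_i\P(Y^{(j)}_{i,n}>s)\le-\log F_j(s-)<\infty,
\end{equation}
and the bound tends to $0$ as $s\to\infty$. Choose $s_{j,r}>\ell_j$ with $s_{j,r}\downarrow\ell_j$ as $r\to\infty$. By \eqref{bound} there are $\eps_r>0$ such that the weights
\[
w_{i,n}=\sum_{r\ge1}\eps_r\sum_j\P(Y^{(j)}_{i,n}>s_{j,r})
\]
satisfy $\sum_iw_{i,n}\le1$ for all $n$. Order each row by decreasing weight, so that $w_{i,n}\le1/i$. Set $\Y_{k,n}=(-\infty,\dots,-\infty)$ for $k>k_n$.

For fixed $k$ and $j$, the variables $Y^{(j)}_{k,n}$ are tight from above, since the row maxima dominate them. If their means or variances diverge, their laws leave every compact set, so they tend to $-\infty$ in probability. After a diagonal extraction, each $k$ therefore has a set $J_k$ of coordinates on which $\Y_{k,n}$ converges to a Gaussian vector, while the other coordinates tend to $-\infty$. Let $G_k$ be the corresponding Gaussian factor.

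Let $\mathcal D$ be a countable dense set of common continuity points of $F$ and all $G_k$. If $N_n\to\infty$ slowly enough, then
\[
\prod_{k\le N_n}\P(\Y_{k,n}\le x)\to\prod_{k\ge1}G_k(x),\qquad x\in\mathcal D .
\]
The vectors with $N_n<i\le k_n$ satisfy the assumptions of Proposition~\ref{compact}, by \eqref{bound} and $w_{i,n}\le1/N_n$. Part (a) of that proposition gives \eqref{LK} for $x\in\mathcal D$ with $x>\ell$. Both sides of \eqref{LK} are right-continuous on $\{x>\ell\}$, the product being an infimum of nondecreasing right-continuous functions. So \eqref{LK} holds for all $x>\ell$.

\emph{Sufficiency.} Let $\mathcal C$ be the weak closure, among probability laws on $[-\infty,\infty]^d$, of the laws of finite maxima of independent Gaussian vectors. It is closed under multiplication of distribution functions. It contains $\delta_\ell$ and all Gaussian factors, since means can be sent to $-\infty$. It also contains $\exp(-\max_jc_je^{-a_jx_j})$. For $c>0$, this is by \eqref{gumbel} the limit law of the maximum of $n$ independent copies of
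\begin{equation}\label{line}
\Bigl(\frac{b_n(Z-b_n)+\log c_j}{a_j}\Bigr)_{j\le d},\qquad Z\sim N(0,1),
\end{equation}
and general $c\ge0$ follows by a further limit.

After rescaling $c$, we may assume that $m$ is a probability measure; if $m=0$, use a point mass with $c=0$. By the strong law of large numbers, there are points $(a^k,c^k)$ such that
\[
1_{\{x\ge\ell\}}\prod_{k\le N}\Bigl[G_k(x)\exp\Bigl(-\frac1N\max_jc^k_je^{-a^k_jx_j}\Bigr)\Bigr]\to F(x),\qquad N\to\infty,
\]
for all rational $x$ with $x_j\ne\ell_j$ for every $j$. The left side belongs to $\mathcal C$, and hence so does $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $S=\delta_{(4,1)}-3\delta_{(2,1)}+2\delta_{(1,1)}$, and let $S'$ be its image under exchange of the coordinates. Put
\[
f(w)=\int c_1^wc_2^{1-w}dS=(2^w-1)(2^w-2),\qquad g(w)=\int c_1^wc_2^{1-w}dS'=f(1-w).
\]
Both functions vanish at $0$ and $1$ and are negative in between. With $\omega(dv)=dv/(v(1-v))$,
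\[
\mu(dv,dc)=f(v)\,\omega(dv)S'(dc)-g(v)\,\omega(dv)S(dc)
\]
is a nonzero finite signed measure of total mass $0$ on $(0,1)\times\{1,2,4\}^2$. So it is a positive multiple of $\mu_0-\mu_1$ for two probability measures $\mu_0,\mu_1$.

Choose $n$ points $(v,c)$ for row $n$, so that their empirical measures converge weakly to $\mu_0$ along even $n$ and to $\mu_1$ along odd $n$. For each point take an independent vector $\Y$ as in \eqref{line}, with $a=(v,1-v)$. For $u\in\Delta$ put $\theta=u_1/v+u_2/(1-v)\ge1$ and $w=u_1/(v\theta)$. By \eqref{gumbel}, uniformly in $(v,c)$,
\[
n\P(\ip u\Y>s)\to c_1^wc_2^{1-w}e^{-s/\theta},\qquad n\P(\Y\not\le x)\to\max_jc_je^{-a_jx_j}.
\]
These limits are bounded and continuous in $(v,c)$. Hence all the maxima in question have proper limit laws along even $n$ and along odd $n$. The two laws agree exactly when the corresponding functions integrate to zero against $\mu$.

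For the projections, this integral is
\[
\int_0^1\bigl[f(v)g(w)-g(v)f(w)\bigr]e^{-s/\theta}\,\omega(dv).
\]
If $u$ is a vertex, then $w\in\{0,1\}$ and the integrand vanishes. Otherwise
\[
\log\frac v{1-v}+\log\frac w{1-w}=\log\frac{u_1}{u_2},\qquad \frac1\theta=\frac{vw}{u_1}.
\]
Thus $v\mapsto w$ is an involution that preserves $\omega$ and $\theta$ and changes the sign of the bracket. The integral is again zero.

For the vectors, take $x=(0,1)$ and put $y=e^{-(1-v)}\in(1/e,1)$. The function $\max(c_1,c_2y)$ has integral $0$ under $S$ and integral $\min(4y-1,2-2y)>0$ under $S'$. Its integral under $\mu$ is therefore negative, and the two limit laws differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unit}]
With $t=u^\top A_{i,n}u\ge0$ we have $\sigma_{i,n}^2(u)=1-2t/b_n^2$. The functions
\[
t\mapsto n\bar\Phi\Bigl(b_n\big/\sqrt{(1-2t/b_n^2)^+}\Bigr)\qquad\text{and}\qquad t\mapsto n^{-2t/b_n^2}
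\]
both tend to $e^{-t}$, uniformly on $[0,\infty)$ by monotonicity. Hence the mass of $\nu_n^u$, the sum in \eqref{L} and $L_{\eta_n}(u)$ differ by $o(1)$. The measure $\nu_n^u$ lives on $[1,\infty)$. By \eqref{cut}, condition (ii) of Theorem~\ref{main} is thus equivalent to the existence of $L$. In that case $\nu^u=L(u)\delta_1$ and $L(e_j)=1$. The map $A\mapsto e^{-u^\top Au}$ is continuous on $\bar D$, so $L=L_\eta$ for every accumulation point $\eta$.

For $A\in D$ define $S_A(B)=\E[\|\zeta\|_1\,1_B(\zeta/\|\zeta\|_1)]$, $B\subset\Delta$. The Gaussian moment generating function gives $\E\zeta^u=e^{-u^\top Au}$. Hence
\begin{equation}\label{SA}
-\log H_A=V_{\delta_1\otimes S_A},\qquad \int c^u\,dS_A=e^{-u^\top Au}.
\end{equation}
For $A\in\bar D$, let $S_A$ be the sum of these measures over the equivalence classes, each placed on its face of $\Delta$. Then \eqref{SA} remains true: both sides of the second identity vanish if the support of $u$ meets two classes. Each $S_A$ has mass $d$, so $A\mapsto S_A$ is weakly continuous by compactness, \eqref{SA} and Lemma~\ref{unique}.

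The measure $m=\delta_1\otimes\int S_A\,\eta(dA)$ satisfies $H_\eta=\exp(-V_m)$ and $\int c^udm=L_\eta(u)$. By \eqref{num}, the limit is $H_\eta$. Lemma~\ref{unique} shows that $H_\eta$ and $L_\eta$ determine each other.

Finally, let $A\in D$. By Schoenberg's theorem \cite[Theorem~3.2.2]{BCR}, $\Sigma_n=(e^{-2A_{jk}/b_n^2})_{j,k}$ is a correlation matrix. Clearly $b_n^2(\one\one^\top-\Sigma_n)/2\to A$. So every finitely supported probability measure on $D$ is a limit of $\eta_n$. These measures are dense among the probability measures on $\bar D$, and a diagonal argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonid}]
(a) In the coordinates $(A_{jk})_{j<k}$, the set $D_0$ is open in $\R^{d(d-1)/2}$, and $u^\top Au=\ip zA$ with $z_{jk}=2u_ju_k$. Define
\[
P(z)=\begin{cases}(z_{12}z_{13}+z_{12}z_{23}+z_{13}z_{23})^2-2z_{12}z_{13}z_{23},&d=3,\\ z_{12}z_{34}-z_{13}z_{24},&d\ge4.\end{cases}
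\]
Then $P(z)=0$ whenever $z$ comes from some $u\in\Delta$. For $d=3$, this is because the sum in parentheses is $4u_1u_2u_3$ and the triple product is $8(u_1u_2u_3)^2$.

Take $0\ne\varphi\in C_c^\infty(O)$ and let $\psi=P(\partial)\varphi$. Taking Fourier transforms shows that $\psi\ne0$. Integration by parts gives
\[
\int e^{-u^\top Au}\psi(A)\,dA=P(z)\int e^{-\ip zA}\varphi(A)\,dA=0,\qquad u\in\Delta .
\]
The choice $u=e_1$ yields $\int\psi=0$. For small $|t|$, the measures $\eta+t\psi\,dA$ are therefore distinct probability measures with the same transform $L_\eta$. By Theorem~\ref{unit}, they all give $H_\eta$, and each is the limit of $\eta_n$ for some array. Alternating between the rows of two such arrays proves the last claim.

(b) Suppose that $L_{\eta'}=L_\eta$. On the edge from $e_j$ to $e_k$, this function is the Laplace transform of $A_{jk}$ at $2u_ju_k$. So each entry has the same law under both measures, and $\eta'$ also has finite support in $D$.

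Consider the finitely many matrices $A$ in the two supports. Restricted to a generic line through $e_1$ and an interior point of $\Delta$, the functions $u^\top Au$ are distinct polynomials in one variable, all vanishing at $e_1$. Their exponentials are linearly independent, since the ratio of any two tends to $0$ or $\infty$ at infinity. The identity $L_{\eta'}=L_\eta$ extends to the whole line by analyticity, so $\eta'=\eta$.
\end{proof}

For Theorem~\ref{BR} we need one more lemma. Let $\G$ be a countable subgroup of $\R^p$. Let $\mathcal V\subset[0,\infty]^{\G}$ be the compact metrizable set of even functions $\gamma$ such that $\gamma(0)=0$ and $\sqrt\gamma$ is subadditive. It contains the restrictions of all variograms. For probability measures $Q$ on $\mathcal V$ and $u$ on $\G$, put
\[
L_Q(u)=\int\exp\Bigl(-\sum_{s,t\in\G}u(s)u(t)\gamma(s-t)\Bigr)Q(d\gamma).
\]

\begin{lemma}\label{group}
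The values $L_Q(u)$ for finitely supported $u$ determine $Q$.
\end{lemma}

\begin{proof}
Approximate an arbitrary $u$ by its normalized restrictions to increasing finite sets. Monotone and bounded convergence show that $L_Q(u)$ is determined for all $u$. For symmetric $u$, the double sum equals $\ip{u*u}\gamma$, where $\ip r\gamma=\sum_hr(h)\gamma(h)$. We construct a probability measure whose small symmetric perturbations have nonnegative convolution square roots.

Fix $h_1,\dots,h_k\in\G$, and let $\G'$ be the subgroup they generate. Let $\kappa$ be uniform on $\{0,\pm h_1,\dots,\pm h_k\}$. In the convolution algebra $\ell^1(\G')$ define
\[
\lambda_0=\sum_{l\ge1}\frac{\kappa^{*l}}{l\,2^l},\qquad r=\tfrac12\exp(\lambda_0)=(2\delta_0-\kappa)^{-1}=\sum_{l\ge0}2^{-l-1}\kappa^{*l}.
\]
By subadditivity, $\ip{\kappa^{*l}}\gamma\le l^2\max_j\gamma(h_j)$. Hence $\ip r\gamma<\infty$ if and only if all $\gamma(h_j)$ are finite, and then $\gamma$ is finite on $\G'$.

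Take any $g_1,\dots,g_q\in\G'$ and $s_1,\dots,s_q\ge0$, and put
\[
\pi=\sum_{j=1}^q\frac{s_j}2(\delta_{g_j}+\delta_{-g_j}-2\delta_0),\qquad \vartheta=\pi*(2\delta_0-\kappa).
\]
The supports of $\kappa^{*N}$ increase to $\G'$. So there is an $N\ge1$ such that $|\vartheta|\le N^{-1}2^{-N}\kappa^{*N}$ pointwise, for all sufficiently small $s_1,\dots,s_q$. The series $\lambda_1=\log(\delta_0+\vartheta)$ then converges, and pointwise
\[
|\lambda_1|\le\sum_{l\ge1}\frac{\kappa^{*Nl}}{Nl\,2^{Nl}}\le\lambda_0 .
\]
Therefore $u=2^{-1/2}\exp((\lambda_0+\lambda_1)/2)$ is nonnegative and symmetric. It satisfies
\[
u*u=r*(\delta_0+\vartheta)=r+\pi,
\]
so it has mass $1$. For this $u$,
\[
L_Q(u)=\int e^{-\sum_js_j\gamma(g_j)}\,e^{-\ip r\gamma}\,Q(d\gamma).
\]

By uniqueness of Laplace transforms, we know the law of $(\gamma(g_j))_j$ under the finite measure $e^{-\ip r\gamma}Q(d\gamma)$. Since $r$ does not depend on the $g_j$, we know the law of $\gamma|_{\G'}$ under this measure. The weight $e^{-\ip r\gamma}$ is a function of $\gamma|_{\G'}$, so we may divide by it where it is positive. This determines the restriction to $[0,\infty)^k$ of the $Q$-law of $(\gamma(h_1),\dots,\gamma(h_k))$.

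The same holds for every subfamily of the $h_j$. Writing $1_{\{\infty\}}=1-1_{[0,\infty)}$ and expanding products gives the law on $[0,\infty]^k$. Thus $Q$ is determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BR}]
All assertions concern finite-dimensional distributions, so it suffices to prove them on each finitely generated subgroup $\G$ of $\R^p$. Let $Q$ and $Q_n$ be the images on $\mathcal V$ of $\Q$ and of $n^{-1}\sum_i\delta_{\gamma_{i,n}}$, respectively.

By Theorem~\ref{unit}, the law of $\xi_\Q|_\G$ and the values of $L_Q$ at finitely supported $u$ determine each other. Lemma~\ref{group} now gives the first assertion.

By Theorem~\ref{unit} and its proof, the normalized maxima converge on $\G$ if and only if $L_{Q_n}(u)$ converges for every finitely supported $u$. Their limit is $\xi_\Q|_\G$ if and only if these limits equal $L_Q(u)$. For such $u$, the map $Q'\mapsto L_{Q'}(u)$ is continuous on the compact set of probability measures on $\mathcal V$. By Lemma~\ref{group}, the two conditions are therefore equivalent to weak convergence of $Q_n$ and to $Q_n\Rightarrow Q$, respectively.
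\end{proof}

\end{document}
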